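\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\GL}{\mathrm{GL}}
\newcommand{\eps}{\varepsilon}\newcommand{\T}{\mathcal T}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}
\title{On sign changes of Fourier coefficients of cusp forms for Fuchsian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\ne0$ be a holomorphic cusp form with real Fourier coefficients, of any positive real weight and unitary multiplier, for any Fuchsian group of finite covolume with a cusp at infinity. We prove that either $f$ is a linear combination of unary theta series, and its first $X$ coefficients change sign $\asymp X^{1/2}$ times, or they change sign at least $X^{23/40-\eps}$ times. A similar dichotomy holds for the number of non-zero coefficients. We also extend Vign\'eras' characterization of theta series, in a quantitative form, to all such groups. No arithmetic assumption is made on the group or the multiplier.
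\end{abstract}
\maketitle

\section{Introduction}
Let $\Gamma\subset\SL_2(\R)$ be a discrete group of finite covolume in which the stabilizer of $\infty$ is $\pm\smat1\Z01$. Let $S_k(\Gamma,v)$ be the space of holomorphic cusp forms of real weight $k>0$ and unitary multiplier system $v$. There is $\kappa\in(0,1]$ such that every $f\in S_k(\Gamma,v)$ can be written as
\[
f(z)=\sum_{n\ge0}a(f,n)e((n+\kappa)z).
\]
We write $N_f(X)$ for the number of $n\le X$ with $a(f,n)\neq0$. When the coefficients are real, we write $K_f(X)$ for the number of sign changes among these non-zero terms.

The sparsest known examples are the unary theta series
\[
\theta_{\psi,t}(z)=\sum_{j\in\Z}\psi(j)j^\nu e(tj^2z),
\]
where $\nu\in\{0,1\}$, $t\in\Q_{>0}$, and $\psi$ is periodic with $\psi(-j)=(-1)^\nu\psi(j)$. They have weight $\nu+\frac12$, and we denote their linear span by $\T_{\nu+1/2}$. We say that $f$ is \emph{of theta type} if $k\in\{\frac12,\frac32\}$ and $f(z+x_0)\in\T_k$ for some real $x_0$. Such forms have $N_f(X)\ll X^{1/2}$.

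For congruence groups it is well understood that theta series are exceptional. Vign\'eras \cite{Vi} showed that they are the only forms of half-integral weight supported on finitely many square classes; see also \cite{OR}. For large classes of other congruence forms, lower bounds of size at least $X^{1-\eps}$ are known for $N_f(X)$ \cite{Ser,Wa} and for $K_f(X)$ \cite{MR,LR,DS}. These bounds depend on Hecke theory, and we do not improve them.

Much less is known for non-arithmetic groups, noncongruence subgroups and general multipliers. Knopp, Kohnen and Pribitkin \cite{KKP} proved that $K_f(X)\to\infty$ in a general setting of this kind. The mean square of the coefficients and Good's bound $a(f,n)\ll n^{k/2-1/6+\eps}$ \cite{Go} give $N_f(X)\gg X^{1/3-\eps}$. For subgroups of finite index in $\SL_2(\Z)$, Selberg's bound \cite{Sel} raises the exponent to $2/5$. The exponent $1/2$ is a barrier for any argument that does not distinguish $f$ from a theta series, and we know of no general result that passes it. Two questions therefore remain:
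\begin{itemize}
\item What is the \emph{smallest possible} order of $K_f(X)$, and which forms attain it?
\item Can a form on a non-arithmetic group, or of some other weight, be \emph{nearly as sparse} as a theta series?
\end{itemize}

\subsection{Main results}
Fix a non-zero $f\in S_k(\Gamma,v)$. The first question is answered by the following dichotomy.

\medskip\noindent
\textbf{Theorem A.} \emph{Suppose that $f$ has real coefficients. Then, as $X\to\infty$, either $f\in\T_k$ and $K_f(X)\asymp X^{1/2}$, or}
\[K_f(X)\gg_{f,\eps}X^{\frac{23}{40}-\eps}\qquad\text{\emph{for every} }\eps>0.\]

In particular $K_f(X)\gg X^{1/2}$ always, and this is best possible. The second question has a negative answer, also for complex coefficients.

\medskip\noindent
\textbf{Theorem B.} \emph{If $f$ is not of theta type, then $N_f(X)\gg_{f,\eps}X^{\frac{23}{40}-\eps}$ for all large $X$. This applies whenever $k\notin\{\frac12,\frac32\}$, and whenever $\Gamma$ is non-arithmetic.}
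\medskip

The point of both theorems is the gap above $1/2$. We do not expect $23/40$ to be the true exponent on the other side of the gap.

To state the result behind them, put
\[
\lambda_n=\sqrt{n+\kappa},\qquad b_n=a(f,n)\lambda_n^{1/2-k}.
\]
With this normalization the coefficients of a theta series are bounded.

\medskip\noindent
\textbf{Theorem C.} (see Theorem \ref{t:conc}) \emph{Suppose that $\kappa$ is rational and that $f$ is not of theta type. Let $\tau<1/4$. There is $\delta>0$ such that for all large $X$, and every union $\mathcal S$ of at most $X^\tau$ cosets of $\Q^{\times2}$ in $\Q^\times$,}
\[
\sum_{n\le X,\ n+\kappa\notin\mathcal S}|b_n|^2\ \ge\ \delta\sum_{n\le X}|b_n|^2 .
\]

The $r$-th power of the Dedekind eta function is a cusp form of weight $r/2$ for every real $r>0$. Theorem A therefore isolates the identities of Euler and Jacobi among all real powers.

\begin{corollary}
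For real $r>0$ with $r\neq1,3$, the first $X$ coefficients of $\prod_{n\ge1}(1-q^n)^r$ change sign $\gg_{r,\eps}X^{23/40-\eps}$ times.
\end{corollary}

\subsection{The reduction of Theorems A and B to square classes}
As in \cite{MR,LR}, sign changes are found by comparing cancellation in signed sums with a lower bound for $\sum|b_n|$. The Voronoi formula shows that the coefficients of large index correlate with a trigonometric polynomial whose frequencies are proportional to the small $\lambda_n$. If this polynomial has a small fourth moment, the correlation cannot come from a sparse set of indices.

The fourth moment is governed by near-solutions of $\lambda_{n_1}+\lambda_{n_2}=\lambda_{n_3}+\lambda_{n_4}$, as in work on the divisor problem \cite{Ts}. We have no useful pointwise bound for $b_n$, so we study the sums $\lambda_{n_1}+\lambda_{n_2}$ one at a time. A lattice point argument of the kind used in \cite{SD} shows that a sum with many representations comes from a single square class. Everything thus reduces to a version of Theorem C which allows irrational $\kappa$.

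\subsection{An uncertainty principle}
On a square class, $\lambda_n$ runs through arithmetic progressions. Each element of $\Gamma$ with lower left entry $c>0$ acts on the measure $\sum b_n\delta_{\lambda_n}$ essentially as a Fourier transform with kernel $e(2xy/c)$. A function and its Fourier transform should both be concentrated on progressions only if the progressions are nearly dual; compare \cite{KM,DoS}. We make this precise with the large sieve. If few classes carry almost all the mass, we find that the numbers $c^2$ are rational with bounded denominators. This forces $\Gamma$ to be arithmetic, and equidistribution of horocycles then identifies $f$.

\subsection{Notations}
We put $e(x)=e^{2\pi ix}$ and $\widehat\phi(y)=\int\phi(x)e(-xy)\,dx$. For a real number, $\|\cdot\|$ is the distance to $\Z$. For a sequence, $\|\cdot\|_p$ is the $\ell^p$ norm. The number of prime divisors of $q$ is $\omega(q)$. Implied constants may depend on $f$, on small parameters $\eps$ and $\eta$, and, unless we say otherwise, on a chosen $\gamma\in\Gamma$.

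\section{Preliminaries}

\subsection{Bounds for sums of coefficients}
Since $y^{k/2}|f(x+iy)|$ is bounded, we have $\sum_{n\le X}|a(f,n)|^2\ll X^k$ and $\sum_{n\le X}a(f,n)e(n\alpha)\ll X^{k/2}\log X$ uniformly in $\alpha\in\R$ \cite[Chapter 5]{Iw}. Partial summation and Cauchy--Schwarz give
\begin{equation}\label{e:basic}
\sum_{\lambda_n\le R}|b_n|^2\ll R,\qquad \sum_{\lambda_n\le R}|b_n|\ll R^{3/2},\qquad \sum_{n\le X}b_ne(n\alpha)\ll X^{1/4}\log X .
\end{equation}

\begin{lemma}\label{l:wiener}
If $g:\Z\to\mathbb C$ is supported in $[0,X]$ and $\alpha\in\R$, then
\[
\sum_nb_ne(n\alpha)g(n)\ll X^{1/4}\log X\sum_{j\ge0}2^{-j/2}\|g(\cdot+2^j)-g\|_2 .
\]
\end{lemma}
\begin{proof}
Let $G(x)=\sum g(n)e(nx)$. By \eqref{e:basic} and orthogonality, the sum is $\ll X^{1/4}\log X\int_{-1/2}^{1/2}|G|$. Now argue as in Bernstein's theorem. On $2^{-j-2}\le|x|\le2^{-j-1}$ we have $|e(2^jx)-1|\gg1$. By Cauchy--Schwarz and Parseval, this range contributes $\ll2^{-j/2}\|g(\cdot+2^j)-g\|_2$ to the integral.
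\end{proof}

\subsection{Correlations}
We use the following standard facts \cite[\S2]{Sh}. Each $\theta_{\psi,t}$ is a modular form for some principal congruence subgroup, and is cuspidal if $\nu=1$. By Poisson summation, $\T_k$ is stable under the weight $k$ action of $\GL_2(\Q)^+$. We also use the theorem of Serre and Stark \cite{SS}: every modular form of weight $\frac12$ for a congruence subgroup, with the theta multiplier, lies in $\T_{1/2}$.

\begin{lemma}\label{l:corr}
Let $g=f$, or let $g=\theta_{\psi,t}$ and suppose that $\kappa\in\Q$ and that $\Gamma$ is commensurable with $\SL_2(\Z)$. Let $g$ be modular of weight $k'$ for a subgroup $\Gamma_1\ni-1$ of finite index in $\Gamma$. Write $b_n'\lambda_n^{k'-1/2}$ for the coefficient of $e(\lambda_n^2z)$ in $g$. Then
\[
\lim_{R\to\infty}\frac1R\sum_{\lambda_n\le R}b_n\overline{b'_n}
\]
exists. If $k=k'$ and the two multipliers agree on $\Gamma_1$, it is a positive multiple of the Petersson product $\langle f,g\rangle$. Otherwise it is zero.
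\end{lemma}
\begin{proof}
We use Margulis' thickening argument; see \cite{EM}. Let $G$ be the universal cover of $\SL_2(\R)$. Let $\mathbf n(x)$, $\bar{\mathbf n}(u)$, $\mathbf a(y)$ and $\mathbf k(\theta)$ be the upper unipotent, lower unipotent, diagonal and rotation subgroups, with $\mathbf n(x)\mathbf a(y)i=x+iy$. Put
\[
\Phi(\mathbf n(x)\mathbf a(y)\mathbf k(\theta))=y^{(k+k')/2}f(x+iy)\overline{g(x+iy)}\,e^{i(k-k')\theta}.
\]
This function transforms by a unitary character under the preimage of $\Gamma_1$, and it tends to zero at the cusps. So it is uniformly continuous under right translation, and lies in the corresponding $L^2$ space. Its projection to the $G$-fixed vectors is a constant $\Phi_0$. In the first case of the lemma $\Phi_0$ is a positive multiple of $\langle f,g\rangle$, and otherwise it is zero.

Since $\bar{\mathbf n}(u)\mathbf a(y)=\mathbf a(y)\bar{\mathbf n}(uy)$, every weak limit of $\Phi(\cdot\,\mathbf a(y))$ as $y\to0$ is fixed by all $\bar{\mathbf n}(u)$. In a unitary representation of $G$, such a vector is fixed by $G$ (the Mautner phenomenon \cite{Mo}). Hence $\Phi(\cdot\,\mathbf a(y))\to\Phi_0$ weakly. Let $h$ be a period of $f\bar g$. Average over the elements $\mathbf n(x)\mathbf a(s)\bar{\mathbf n}(u)$ with $0\le x\le h$ and $|s-1|,|u|\le\eps$. Uniform continuity gives
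\[
\frac1h\int_0^h\Phi(\mathbf n(x)\mathbf a(y))\,dx\longrightarrow\Phi_0\qquad(y\to0).
\]

Let $\mu_R=R^{-1}\sum_nb_n\overline{b_n'}\delta_{\lambda_n/R}$. Taking $y=j/R^2$, we obtain for each $j\ge1$
\[
j^{(k+k')/2}\int_0^\infty u^{k+k'-1}e^{-4\pi ju^2}d\mu_R(u)\longrightarrow\Phi_0 .
\]
The measures $u^{k+k'-1}e^{-4\pi u^2}\mu_R$ have bounded total variation, because $|\mu_R|((0,u])\ll u$. Polynomials in $e^{-4\pi u^2}$ are dense in $C[0,\infty]$. It follows that $\mu_R\to C\Phi_0\,du$ against $C_c(0,\infty)$, with $C>0$. When $g=f$ the measures are positive, and the lemma follows. That case and Cauchy--Schwarz give $\limsup|\mu_R|([1-\eps,1+\eps])\ll\eps^{1/2}$ in general, which finishes the proof.
\end{proof}

In particular,
\begin{equation}\label{e:mass}
\sum_{\lambda_n\le R}|b_n|^2\asymp R\qquad(R\to\infty).
\end{equation}

\subsection{The Voronoi formula}
Fix a real even function $\phi\in C_c^\infty(-1,1)$ with $\phi(0)=1$, and put $\vartheta=\frac{\pi k}2-\frac\pi4$.

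\begin{lemma}\label{l:vor}
Let $\gamma=\smat a*cd\in\Gamma$ with $c>0$. There is $\zeta$ with $|\zeta|=1$ and the following property. Let $R$ be large and $Y\ge4R$, and put
\[
x_n=b_ne(-d\lambda_n^2/c),\qquad y_m=\zeta\, b_me(a\lambda_m^2/c)\,\widehat\phi\Big(\frac{2\lambda_m}{cY}\Big).
\]
Then for $\lambda_n\le R$,
\[
x_n=\frac{\sqrt{8/c}}{Y}\sum_my_m\cos\Big(\frac{4\pi\lambda_n\lambda_m}c-\vartheta\Big)+O\big(\lambda_n^{-1}Y^{-1/2}\big).
\]
\end{lemma}
\begin{proof}
Define
\[
\mathcal Hg(\xi)=\frac{4\pi}c\int_0^\infty g(x)\sqrt{x\xi}\,J_{k-1}\Big(\frac{4\pi x\xi}c\Big)dx .
\]
For $\operatorname{Re}w>0$ let $g_w(x)=x^{k-1/2}e^{-2\pi wx^2/c}$. Weber's integral gives $\mathcal Hg_w=w^{-k}g_{1/w}$. So the modular relation for $\gamma$ at $z=(iw-d)/c$ reads
\begin{equation}\label{e:vor}
\sum_nx_ng(\lambda_n)=\zeta\sum_mb_me(a\lambda_m^2/c)\,\mathcal Hg(\lambda_m)
\end{equation}
with $g=g_w$. By Fourier inversion in the variable $x^2$, any $g\in C_c^\infty(0,\infty)$ is an integral of the functions $g_{1+i\tau}$ against a Schwartz function of $\tau$. The sums of absolute values in \eqref{e:vor} grow polynomially in $\tau$. Hence \eqref{e:vor} holds for all such $g$.

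Take $g(x)=\phi(Y(x-\lambda_n))$. The neighbours of $\lambda_n$ are at distance at least $1/(3R)$, so the left side is $x_n$. For $x\xi\ge\kappa/2$, the kernel of $\mathcal H$ equals
\[
\sqrt{8/c}\,\cos(4\pi x\xi/c-\vartheta)+\sum_\pm e(\pm2x\xi/c)W_\pm(x\xi),\qquad W_\pm^{(j)}(u)\ll_ju^{-1-j}.
\]
The cosine gives the main term. After integration by parts, the rest contributes
\[
\ll\sum_m|b_m|(Y\lambda_n\lambda_m)^{-1}(1+\lambda_m/Y)^{-2}\ll\lambda_n^{-1}Y^{-1/2}.\qedhere
\]
\end{proof}

\subsection{Spacing estimates}
Majorizing by a Fej\'er kernel gives, for real $\alpha_i$, $L>0$ and $M\ge1$,
\begin{align}
\int_{-L}^L\Big|\sum_iz_ie(\alpha_i\xi)\Big|^2d\xi&\ll L\sum_{|\alpha_i-\alpha_{i'}|\le1/L}|z_iz_{i'}|,\label{e:mv}\\
\sum_{|j|\le2M}\Big|\sum_iz_ie(\alpha_ij)\Big|^2&\ll M\sum_{\|\alpha_i-\alpha_{i'}\|\le1/M}|z_iz_{i'}|.\label{e:ls}
\end{align}
The double large sieve \cite[Theorem 7.2]{IK} states that if $|\alpha_i|\le A$ and $|\beta_j|\le B$, then
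\[
\Big|\sum_{i,j}z_iw_je(\alpha_i\beta_j)\Big|^2\ll(1+AB)\sum_{|\alpha_i-\alpha_{i'}|<1/B}|z_iz_{i'}|\sum_{|\beta_j-\beta_{j'}|<1/A}|w_jw_{j'}| .
\]
The numbers $\lambda_m\le L$ are $\gg1/L$ apart. So for $L\ge R\ge1$,
\begin{equation}\label{e:dls}
\sum_{\lambda_n\le R}\Big|\sum_{\lambda_m\le L}z_me(\pm2\lambda_n\lambda_m/c)\Big|^2\ll_cL^2\sum_m|z_m|^2 .
\end{equation}
The next lemma is a form of an argument of Vinogradov; compare \cite[Lemma 3.2]{GT}.

\begin{lemma}\label{l:rec}
Let $\beta\in\R$, $H\ge1$, $\delta>0$, and $J=\#\{|h|\le H:\|\beta h\|\le\delta\}$. If $J/(1+\delta H)$ exceeds a certain absolute constant, then there are integers $r\ge1$ and $s$ with $r\ll H/J$ and $|\beta r-s|\ll\delta/J$. The implied constants are absolute.
\end{lemma}
\begin{proof}
Subtract two nearest solutions and remove a common factor. This gives coprime $r,s$ with $r\ll H/J$ and $\theta:=|\beta r-s|\le2\delta$. We may assume that $\theta>0$. If $|h|\le H$ and $|\beta h-l|\le\delta$, then $|sh-rl|\le H\theta+r\delta\ll H\theta+1$. Pairs $(h,l)$ with the same value of $sh-rl$ differ by multiples of $(r,s)$, so there are $\ll\delta/\theta$ of them. Hence $J\ll\delta H+\delta/\theta$. By hypothesis the first term can be dropped.
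\end{proof}

\section{Forms concentrated on few square classes}

\subsection{Statement of main result}
Let $p/q>0$ be a reduced fraction. Its \emph{square classes} are the sets
\[
\mathcal C_t=\{n\ge0:\ qn+p=tj^2\text{ for some }j\ge1\},\qquad t\ge1\text{ squarefree}.
\]
Here $j$ lies in at most $\rho=2^{\omega(q)+1}$ residue classes modulo $q$. We call the corresponding subsets of $\mathcal C_t$ \emph{progressions}. On each of them $\sqrt{n+p/q}$ runs through an arithmetic progression with difference $D=\sqrt{qt}$.

We call $f$ \emph{concentrated} if there are $\eta\in(0,\frac14)$ and a sequence of numbers $U\to\infty$ as follows. For each $U$ there is a fraction $p/q$ with
\[
q\le U^2,\qquad|\kappa-p/q|\le U^{-7/3},
\]
and a union $\mathcal S$ of $O(U^{1/2-2\eta})$ of its square classes, such that
\begin{equation}\label{e:conc}
\sum_{\lambda_n\le U,\ n\notin\mathcal S}|b_n|^2=o(U).
\end{equation}

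\begin{theorem}\label{t:conc}
A non-zero concentrated form $f$ is of theta type. Moreover, a conjugate of $\Gamma$ by a translation is commensurable with $\SL_2(\Z)$.
\end{theorem}

The analytic part of the proof is the following statement.

\begin{proposition}\label{p:conc}
Let $f\ne0$ be concentrated.
\begin{enumerate}
\item We have $\kappa=p/q$ for all large $U$.
\item There is an integer $N\ge1$ such that $Nc^2\in\Z$ for all $\smat**c*\in\Gamma$.
\item For every $\smat**cd\in\Gamma$ with $c>0$, there are $t\in\Q_{>0}$ and a periodic function $\psi$ with
\[
\limsup_{R\to\infty}\frac1R\Big|\sum_{\lambda_n=j\sqrt t\le R}b_ne(-d\lambda_n^2/c)\overline{\psi(j)}\Big|>0 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:conc}]
A real translation of $f$ does not change $|b_n|$. So we may assume that $\Gamma$ contains $\gamma_0=\smat**{c_0}0$ with $c_0>0$. Let $\gamma=\smat abcd\in\Gamma$ with $c\ne0$. The lower left entry of $\gamma_0\smat1j01\gamma$ is $c_0c(a/c+j)$. Part (2), for $j=0$ and $j=1$, shows that $a/c\in\Q$. Using $\gamma^{-1}$ we get $d/c\in\Q$, and then $b/c=(ad-1)/c^2\in\Q$. Thus every element of $\Gamma$ is a rational matrix times the square root of a rational number. As $\Gamma$ is finitely generated, $\Gamma'=\Gamma\cap\SL_2(\Q)$ has finite index.

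Let $\gamma\in\Gamma'$ with $c\ne0$. The lower left entry of $\gamma^j$ is $c$ times a monic integral polynomial of degree $j-1$ in $\operatorname{tr}\gamma$. By (2) these entries have bounded denominators, so $\operatorname{tr}\gamma\in\Z$. We continue as in \cite{Ta}. The group $\Gamma'$ contains a basis of $M_2(\Q)$, and the ring $\Z[\Gamma']$ lies in the lattice dual to this basis for the trace form. So $\Gamma'$ preserves the lattice $\Z[\Gamma']\Z^2$. Having finite covolume, it is commensurable with $\SL_2(\Z)$.

Apply (3) to $\gamma_0$, and split $\psi$ into its even and odd parts. The normalized coefficient of $\theta_{\psi,t}$ at $\lambda=j\sqrt t$ is $2t^{-\nu/2}\psi(j)$. So Lemma \ref{l:corr} gives a theta series $\theta$ of weight $k$, for some $\Gamma(N_1)$, whose multiplier agrees with $v$ on $\Gamma_1=\Gamma\cap\pm\Gamma(N_1)$, and which satisfies $\langle f,\theta\rangle\ne0$.

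If $k=\frac32$, then $\theta$ is cuspidal. If $k=\frac12$, replace $\theta$ by its projection to the cusp forms for $\Gamma(N_1)$. This lies in $\T_k$ by the Serre--Stark theorem. The inner product is unchanged, since the trace of $f$ from $\Gamma_1$ to $\pm\Gamma(N_1)$ is cuspidal. In both cases the trace of $\theta$ from $\Gamma_1$ to $\Gamma$ lies in
\[
V=S_k(\Gamma,v)\cap\T_k
\]
and is not orthogonal to $f$.

We have shown that no non-zero concentrated form in $S_k(\Gamma,v)$ is orthogonal to $V$. Each element of $V$ is supported on finitely many square classes of $\kappa$. So by (1), the component of $f$ orthogonal to $V$ is concentrated. It therefore vanishes.
\end{proof}

\subsection{Decomposition into blocks}
For the rest of this section $f\ne0$ is concentrated. Choose $A\to\infty$ so slowly that $A\le\log U$ and the sum in \eqref{e:conc} is at most $U/A^4$. Put
\[
R=U/A,\qquad Y=4R,\qquad\lambda_n'=\sqrt{n+p/q}.
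\]
The letters $P,P'$ denote progressions in $\mathcal S$. They lie in classes $\mathcal C_t,\mathcal C_{t'}$ and have differences $D,D'$. Since $\rho\ll_\eps R^\eps$, there are at most $R^{1/2-\eta}$ progressions.

Fix $\gamma\in\Gamma$ with $c>0$, let $U$ be large in terms of $\gamma$, and use the notation of Lemma \ref{l:vor}. Let $x_P$ and $B_{P,P'}$ be the vectors, indexed by the $n\in P$ with $\lambda_n\le R$, whose entries are $x_n$ and
\[
\frac{\sqrt{8/c}}Y\sum_{m\in P',\ \lambda_m\le U}y_m\cos\Big(\frac{4\pi\lambda_n'\lambda_m'}c-\vartheta\Big).
\]
The norm of $x_P$ does not depend on $\gamma$, and by \eqref{e:mass},
\begin{equation}\label{e:total}
\sum_P\|x_P\|_2^2\gg R .
\end{equation}
To a pair $(P,P')$ we attach the numbers
\begin{gather*}
\beta=\frac{2DD'}c,\qquad M=1+\frac RD,\qquad M'=1+\frac{cY}{D'},\\
J=\#\{|h|\le M':\|\beta h\|\le1/M\},\qquad\Delta=\frac{MJ}{R^2}.
\end{gather*}

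\begin{lemma}\label{l:block}
We have $\sum_P\|x_P-\sum_{P'}B_{P,P'}\|_2^2=o(R)$. Moreover, there are numbers $w(P')\ge0$ with
\begin{equation}\label{e:block}
\|B_{P,P'}\|_2^2\ll\Delta\,w(P'),\qquad\sum_{P'}w(P')\ll R,
\end{equation}
and the implied constants in \eqref{e:block} are independent of $\gamma$.
\end{lemma}
\begin{proof}
We start from Lemma \ref{l:vor} and estimate squared $\ell^2$ norms over $\lambda_n\le R$. The error term contributes $O(1)$. By \eqref{e:dls}, the $m\notin\mathcal S$ with $\lambda_m\le U$ contribute $\ll A^2\cdot U/A^4=o(R)$. By \eqref{e:dls} and the decay of $\widehat\phi$, a range $L<\lambda_m\le2L$ with $L\ge U$ contributes $\ll R(R/L)^7$. So these ranges together contribute $o(R)$. Finally $\lambda_n\lambda_m-\lambda_n'\lambda_m'\ll U^{-4/3}$. Replacing $\lambda$ by $\lambda'$ thus changes each of the $O(R^2)$ entries by $O(R^{-1}U^{1/6})$. This proves the first claim.

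Put $w(P')=c^{-1}\sum_{m\in P'}|b_m|^2(1+\lambda_m/(cY))^{-2}$. The bound for $\sum w(P')$ follows from \eqref{e:basic}. Write $B_{P,P'}=\sum_{l\ge0}B^{(l)}$, where $B^{(l)}$ contains the terms with $lcY\le\lambda_m'<(l+1)cY$. If $\lambda_n'=\lambda+jD$ and $\lambda_m'=\mu+iD'$, then $2\lambda_n'\lambda_m'/c$ equals $\beta ij$ plus a function of $i$ and a function of $j$. In $B^{(l)}$, two values of $i$ differ by at most $M'$. Hence \eqref{e:ls} gives
\[
\|B^{(l)}\|_2^2\ll\frac{MJ}{cY^2}\sum_m|y_m|^2\ll(1+l)^{-4}\Delta\,w(P'),
\]
where $m$ runs over the terms of $B^{(l)}$. Now sum the norms over $l$.
\end{proof}

\subsection{Resonant pairs}
We call $(P,P')$ \emph{resonant}, and write $P\sim P'$, if $\Delta\ge R^{\eta-1}$.

\begin{lemma}\label{l:res}
\begin{enumerate}
\item[(a)] We have $\sum_P\|x_P-\sum_{P':\,P\sim P'}B_{P,P'}\|_2^2=o(R)$.
\item[(b)] If $P\sim P'$, there are positive integers $r,s$ such that, with absolute implied constants,
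\[
\beta r\asymp s\ll1/\Delta,\qquad|\beta r-s|\ll1/(\Delta R^2).
\]
\item[(c)] For given $U$ and $\gamma$, the products $tt'$ of all resonant pairs lie in one coset of $\Q^{\times2}$. In particular, each of $t,t'$ determines the other.
\end{enumerate}
\end{lemma}
\begin{proof}
For any set $\mathcal E$ of pairs, \eqref{e:block} and Cauchy--Schwarz give
\[
\sum_P\Big\|\sum_{P':\,(P,P')\in\mathcal E}B_{P,P'}\Big\|_2^2\ll R\sum_{\mathcal E}\Delta .
\]
The sum of $\Delta$ over the non-resonant pairs is at most $R^{1-2\eta}R^{\eta-1}=o(1)$. This proves (a). Together with \eqref{e:total}, it also shows that
\begin{equation}\label{e:many}
\sum_{P\sim P'}\Delta\gg1 .
\end{equation}

For a resonant pair $MJ\ge R^{1+\eta}$, whereas $M\ll R$ and $J\ll M'\ll R$. So $M$, $M'$ and $J/(1+M'/M)$ all tend to infinity. In particular $M\asymp R/D$ and $M'\asymp cR/D'$ with absolute constants. Lemma \ref{l:rec} gives $r\ll M'/J$ and $|\beta r-s|\ll1/(MJ)$. As $\beta r\ge2/c$, it follows that
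\[
s\asymp\beta r\ll DR/J\asymp1/\Delta .
\]
This proves (b). After squaring, we see that the integer $Q=(2DD'r)^2=4q^2r^2tt'$ satisfies
\begin{equation}\label{e:Q}
|c^2s^2-Q|\ll(\Delta R)^{-2}\le R^{-2\eta}.
\end{equation}

For (c), put $\eps=\eta/50$. We claim that there is a rational number $\xi$ with
\begin{equation}\label{e:xi}
\text{denominator of }\xi\ll R^{20\eps},\qquad|c^2-\xi|\ll R^{20\eps-2}.
\end{equation}
We always have $\Delta\ll1$. So by \eqref{e:many} there is $H\in[1,R^{1-\eta}]$ such that $\gg H/\log R$ resonant pairs have $\Delta\asymp1/H$. By \eqref{e:Q}, $s$ determines $Q$. Since $tt'\mid Q$ and $Q\ll R^2$, each $s$ comes from $O(R^{\eps/2})$ pairs. We obtain a non-empty set $\mathcal A$ of positive integers $s\ll H$ with
\[
|\mathcal A|\ge HR^{-\eps},\qquad\|c^2s^2\|\ll H^2/R^2\quad(s\in\mathcal A).
\]
If $H\le R^{10\eps}$, take $\xi=Q/s^2$ for any $s\in\mathcal A$.

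Suppose that $H>R^{10\eps}$. By Cauchy--Schwarz there are $\gg|\mathcal A|^4/H\ge H^3R^{-4\eps}$ triples $(s,h_1,h_2)$ for which $s$, $s+h_1$, $s+h_2$ and $s+h_1+h_2$ lie in $\mathcal A$. Only $O(H^2)$ of them have $h_1h_2=0$. Taking second differences gives $\|2h_1h_2c^2\|\ll H^2/R^2$. By the divisor bound, there are thus $\gg H^2R^{-5\eps}$ integers $h\ll H^2$ with $\|c^2h\|\ll H^2/R^2$. Lemma \ref{l:rec} applies because $H^2/R^2\le R^{-2\eta}$. It gives \eqref{e:xi}, even with $5\eps$ in place of $20\eps$.

Now take any resonant pair. Since $s\ll R^{1-\eta}$, \eqref{e:Q} and \eqref{e:xi} give $\xi s^2-Q\ll R^{20\eps-2\eta}$. This is a rational number with denominator $O(R^{20\eps})$, so it is zero. Hence $tt'\in\xi\Q^{\times2}$.
\end{proof}

\subsection{Proof of Proposition \ref{p:conc}}
First use one fixed $\gamma$. By Lemma \ref{l:res}(c), each $P$ is resonant with at most $\rho$ progressions $P'$, and conversely. By (b), resonant pairs have $\Delta\ll1/(DD')$. Also $D'\ge\sqrt q\gg\rho^2$. So (a) and \eqref{e:block} give, for any fixed $D_0$,
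\[
\sum_{P:\,D>D_0}\|x_P\|_2^2\ll\rho\sum_{P\sim P'}\frac{w(P')}{D_0\sqrt q}+o(R)\ll\frac R{D_0}+o(R).
\]
If $D_0$ is large enough, \eqref{e:total} shows that the progressions with $\sqrt{qt}\le D_0$ carry mass $\gg R$. In particular $q$ is bounded. As $p/q\to\kappa$, this proves (1). There are only finitely many such progressions. Passing to a subsequence, we find a fixed $P$ with $\|x_P\|_2^2\gg R$.

Now let $\gamma$ be any element with $c>0$. By Lemma \ref{l:res}(a) and (c), for large $U$ there is $P'$ with $P\sim P'$ and $\|B_{P,P'}\|_2^2\gg R$. Then $\Delta\gg1$ by \eqref{e:block}, so $s\le S$ by (b). The implied constants here, and hence $S$, do not depend on $\gamma$. Letting $U\to\infty$ in \eqref{e:Q}, we find that $c^2s^2\in\Z$ for some $s\le S$. This proves (2) with $N=(S!)^2$.

For the same pair, $DD'r\ll c$. So $\beta r-s$ takes finitely many values as $U$ varies. It tends to zero, and therefore $\beta r=s$ for large $U$. All $P'$ with $P\sim P'$ have the same difference $D'$, and $\lambda_m\in(D'/q)\Z$ for $m\in P'$. Increasing $\lambda_n$ by $rqD$ thus changes $2\lambda_n\lambda_m/c$ by an integer. It follows that $\sum_{P':\,P\sim P'}B_{P,P'}$ is constant on each of the $rq$ subprogressions of $P$ with difference $rqD$.

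This vector is within $o(\sqrt R)$ of $x_P$. So the projection of $x_P$ to the vectors constant on these subprogressions has norm $\gg\sqrt R$. Hence $|\sum x_n|\gg R$ on one of them. As $r$ is bounded, one subprogression occurs for infinitely many $U$. Its indicator function gives (3).\qed

\section{The first absolute moment}

\subsection{Statement of main result}
Throughout this section $f\neq0$ is not of theta type.

\begin{theorem}\label{t:l1}
For large $X$ we have $\sum_{n\le X}|b_n|\gg X^{\frac{43}{80}-\eps}$.
\end{theorem}

We deduce this from the existence of a set of frequencies that has substantial mass and few additive relations.

\begin{proposition}\label{p:energy}
Let $R$ be large and $Y=R^5\log R$. There is a set $\mathcal E\subset\{n:\lambda_n\le R\}$ with
\[
\sum_{n\in\mathcal E}|b_n|^2\gg R,\qquad
\sum_{\substack{n_1,\dots,n_4\in\mathcal E\\|\lambda_{n_1}+\lambda_{n_2}-\lambda_{n_3}-\lambda_{n_4}|\le1/Y}}|b_{n_1}b_{n_2}b_{n_3}b_{n_4}|\ll R^{9/4+\eps}.
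\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:l1}]
Define $R$ by $Y=R^5\log R=X^{1/2-\eps}$. Fix $\gamma\in\Gamma$ with $c>0$, and put
\[
F(\xi)=\sum_{n\in\mathcal E}\overline{x_n}\cos(4\pi\lambda_n\xi/c-\vartheta)\ll R^{3/2}.
\]
Multiply the formula of Lemma \ref{l:vor} by $\overline{x_n}$ and sum over $\mathcal E$. This gives $|\sum_my_mF(\lambda_m)|\gg RY$. The terms with $\lambda_m<R$ contribute $O(R^3)$, and those with $m>X$ are negligible. Let $g(m)=\widehat\phi(2\lambda_m/(cY))F(\lambda_m)$ for the remaining $m$, and $g(m)=0$ otherwise. Then
\begin{equation}\label{e:pair}
\Big|\sum_mb_me(am/c)g(m)\Big|\gg RY .
\end{equation}

By \eqref{e:mv} and Proposition \ref{p:energy},
\begin{gather*}
\int_0^L(|F|^2+|F'|^2)\ll LR^3\qquad(L\ge R),\\
\int_0^{2\sqrt X}(|F|^4+R^{-4}|F'|^4)\ll X^{1/2}R^{9/4+\eps}.
\end{gather*}
The points $\lambda_m$ with $m\le X$ are $\gg X^{-1/2}$ apart, so
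\[
\|g\|_4^4\ll\int_0^{2\sqrt X}\big(X^{1/2}|F|^4+|F|^3|F'|\big)\ll XR^{9/4+\eps}.
\]
Write $\nabla g=g(\cdot+1)-g$. We have $\lambda_{m+1}-\lambda_m\ll1/\lambda_m$. Applying Cauchy--Schwarz on each of these gaps, and allowing for the two ends of the support, we get
\[
\|\nabla g\|_2^2\ll R^3+\int_R^{2\sqrt X}(|F|^2+|F'|^2)\frac{d\xi}\xi\ll R^3\log X .
\]

Put $T=R^{5/8}X^{4\eps}$, $g_1=g\min(1,T/|g|)$ and $g_2=g-g_1$. Then $|g_2|\le|g|^2/T$. Also $|\nabla g_2|\le2|\nabla g|$, since projection onto a disc is a contraction. In Lemma \ref{l:wiener} we use $\|g_2(\cdot+h)-g_2\|_2\le\min(2\|g_2\|_2,h\|\nabla g_2\|_2)$. The contribution of $g_2$ to \eqref{e:pair} is then
\[
\ll X^{1/4}(\log X)\big(\|g_2\|_2\|\nabla g_2\|_2\big)^{1/2}\ll X^{1/2-2\eps}R^{1+\eps/4}(\log X)^{5/4}=o(RY).
\]
Since $|g_1|\le T$, we conclude that
\[
\sum_{m\le X}|b_m|\gg RY/T=R^{3/8}X^{1/2-5\eps}.
\]
As $R\gg X^{1/10-\eps}$, the theorem follows.
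\end{proof}

\subsection{Sums with many representations}
Let $R$ be large and $Y=R^5\log R$. At most one reduced fraction $p/q$ satisfies
\begin{equation}\label{e:pq}
q\le R^2,\qquad|q\kappa-p|\le R^{-7/3},
\end{equation}
because two of them would have $|p_1q_2-p_2q_1|<1$. Let $\mathcal N(\sigma)$ be the set of pairs $(n_1,n_2)$ with $\lambda_{n_1},\lambda_{n_2}\le R$ and $|\lambda_{n_1}+\lambda_{n_2}-\sigma|\le1/Y$.

\begin{lemma}\label{l:rich}
Suppose that $\sigma\ge R/\log R$ and $|\mathcal N(\sigma)|>R^{1/4}$. Then a fraction \eqref{e:pq} exists, and all entries of all pairs in $\mathcal N(\sigma)$ lie in one of its square classes.
\end{lemma}
\begin{proof}
For a pair in $\mathcal N(\sigma)$ put $u=n_1-n_2$ and $w=n_1+n_2$. Since $\lambda_{n_1}-\lambda_{n_2}=u/(\lambda_{n_1}+\lambda_{n_2})$, the parallelogram law gives
\begin{equation}\label{e:par}
2w+4\kappa=\sigma^2+u^2/\sigma^2+O(R/Y).
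\end{equation}
Thus $u$ determines $w$, and $|u|$ takes more than $\frac12R^{1/4}$ values. Let $\ell=\max|u|-\min|u|$, so that $1\le\ell\le R^2$.

By \eqref{e:par}, any three of the lattice points $(u^2,2w)$ span a triangle of area $O(R^5/Y)=o(1)$. So all these points lie on one line. Its slope is rational and equals $\sigma^{-2}+O(R/(Y\ell^2))$. Write the line as
\begin{equation}\label{e:line}
2w+4\kappa'=\tau+u^2/\tau,\qquad\tau,\kappa'\in\Q .
\end{equation}
Comparison with \eqref{e:par} gives $\tau=\sigma^2+O(\ell^{-2})$ and $\kappa'=\kappa+O(\ell^{-2})$.

Let $\tau=r/r'$ in lowest terms, and let $u_0$ be one value of $u$. Every $u$ satisfies $u^2\equiv u_0^2\pmod r$. In particular $r\le R^4$. Let $s$ be the largest integer with $s^2\mid\gcd(r,u_0^2)$. Checking at each prime power, we see that the solutions of this congruence lie in at most $2^{\omega(r)+1}$ classes modulo $r/s$. Hence $R^{1/4}\ll R^\eps(1+\ell s/r)$, and so $r/s\ll\ell R^{-1/5}$. By \eqref{e:line} with $u=u_0$, the denominator $q$ of $\kappa'$ satisfies
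\[
q\le\frac{4r'r}{s^2}=\frac{4(r/s)^2}\tau\ll\ell^2R^{-12/5}(\log R)^2 .
\]
Thus $p/q=\kappa'$ satisfies \eqref{e:pq}. Finally, \eqref{e:line} says that
\[
n_1+\kappa'=\frac{(\tau+u)^2}{4\tau},\qquad n_2+\kappa'=\frac{(\tau-u)^2}{4\tau}.
\]
So all these numbers lie in $\tau\Q^{\times2}$.
\end{proof}

\subsection{Proof of Proposition \ref{p:energy}}
If no fraction \eqref{e:pq} exists, put $\mathcal S=\emptyset$. Otherwise put $L=R^{1/2-\eps}$ and
\[
m_t=\sum_{n\in\mathcal C_t,\ \lambda_n\le R}|b_n|^2 .
\]
Let $\mathcal S$ be the union of the classes $\mathcal C_t$ with $t\le L$ or $m_t>R/L$. There are $O(L)$ such classes. In both cases, put
\[
\mathcal E=\{n\notin\mathcal S:\ R/\log R\le\lambda_n\le R\}.
\]
By Theorem \ref{t:conc}, $f$ is not concentrated. With \eqref{e:basic} and \eqref{e:mass}, this gives $\sum_{\mathcal E}|b_n|^2\gg R$ for all large $R$.

By the inequality $2|zz'|\le|z|^2+|z'|^2$, the sum over quadruples is at most
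\[
\sum_{n_1,n_2\in\mathcal E}|b_{n_1}b_{n_2}|^2\,|\mathcal N(\lambda_{n_1}+\lambda_{n_2})| .
\]
The terms with $|\mathcal N|\le R^{1/4}$ contribute $O(R^{9/4})$. In the other terms, Lemma \ref{l:rich} shows that $n_1$ and $n_2$ lie in one class $\mathcal C_t$, necessarily with $t>L$ and $m_t\le R/L$. The first entry of a pair in $\mathcal N$ determines the second, so
\[
|\mathcal N|\le\#\{n\in\mathcal C_t:\lambda_n\le R\}\ll\rho(1+R/\sqrt t)\ll R^{1+\eps}L^{-1/2}.
\]
These terms therefore contribute
\[
\ll R^{1+\eps}L^{-1/2}\cdot\frac RL\sum_tm_t\ll R^{9/4+3\eps}.
\]
Replacing $\eps$ by $\eps/3$ finishes the proof.\qed

\section{The proofs of Theorems A, B and C}

\begin{proof}[Proof of Theorem C]
If the statement fails, then $f$ is concentrated, with $p/q=\kappa$ and $U=\sqrt{X+\kappa}$ along some sequence of $X$. This contradicts Theorem \ref{t:conc}.
\end{proof}

\begin{proof}[Proof of Theorem B]
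By Cauchy--Schwarz and \eqref{e:basic},
\[
\Big(\sum_{n\le X}|b_n|\Big)^2\ll N_f(X)X^{1/2}.
\]
Now apply Theorem \ref{t:l1}. A form of theta type is concentrated, so by Theorem \ref{t:conc} it can only occur on an arithmetic group.
\end{proof}

\begin{proof}[Proof of Theorem A]
Put $K=K_f(X)$. Choose $g(n)=\pm1$ for $0\le n\le X$, with exactly $K$ changes of sign, such that $g(n)b_n=|b_n|$. Put $g(n)=0$ otherwise. Then $\|g(\cdot+h)-g\|_2^2\ll\min(h(K+1),X)$, and Lemma \ref{l:wiener} gives
\begin{equation}\label{e:sign}
\sum_{n\le X}|b_n|\ll X^{1/4}(\log X)^2\sqrt{K+1}.
\end{equation}
If $f$ is not of theta type, the result follows from Theorem \ref{t:l1}.

Suppose that $f(z+x_0)=\sum_i\theta_{\psi_i,t_i}(z)$. Combining terms, we may assume that the $t_i$ are distinct modulo $\Q^{\times2}$. Then
\[
b_n=2t_i^{-\nu/2}\psi_i(j)e(-x_0t_ij^2)\qquad\text{if }\lambda_n=j\sqrt{t_i},
\]
and all other $b_n$ vanish. Since the $b_n$ are real, $e(2x_0t_ij^2)$ is constant as $j$ runs through some arithmetic progression. So $x_0\in\Q$. We may absorb the exponential into $\psi_i$, and thus $f\in\T_k$.

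Clearly $K\ll X^{1/2}$ and $\sum_{n\le X}|b_n|\asymp X^{1/2}$. By \eqref{e:sign}, both signs occur among the $b_n$. By periodicity, each sign occurs along an arithmetic progression of values of $\lambda_n$. So there is a sign change in every $\lambda$-interval of some fixed length, and $K\gg X^{1/2}$.
\end{proof}

\end{document}
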